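\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\begin{document}

\title{\Large\bf Quark masses, mixing angles and CP phase\\ from the moduli of a magnetized $T^2/\mathbb{Z}_2$ blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a model on the resolved $T^2/\mathbb{Z}_2$ orbifold, with magnetic fluxes on the blow-up regions, that reproduces the four quark mass ratios, the three mixing angles and the Jarlskog invariant within $5\%$. The earlier blow-up models deviate by factors of up to seven or eight and conserve CP. Our model has one light Higgs pair, whose direction contains no free parameter. The eight observables therefore depend on only six real numbers, the complex structure and the four blow-up radii. We solve the model in closed form at leading order and bound all corrections to the overlap integrals. A unitarity triangle is similar to the triangle of the Weierstrass roots $e_1,e_2,e_3$, and two sum rules follow. One of them, $m_d/m_s=|V_{us}/V_{ud}|^{3/2}|V_{td}/V_{ts}|^{1/2}$, agrees with present data to $1\%$.
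\end{abstract}

\section{Introduction}

On magnetized tori and orbifolds, the number of generations is fixed by the flux and the Yukawa couplings are calculable overlap integrals~\cite{CIM,AKO}. Three-generation models typically contain several Higgs pairs, and the direction of the light pair is usually adjusted to the data~\cite{Gaussian,KNT,Residual,ACMS}. For example, Ref.~\cite{KNT} uses the complex structure $\tau$ and three ratios of Higgs vacuum expectation values. It obtains the observed CP phase, while $\theta_{23}$ and $\theta_{13}$ are about twice too large. With localized Fayet--Iliopoulos terms, one has as many parameters as observables~\cite{FI}.

The geometry supplies further parameters once the fixed points are replaced by spherical caps~\cite{KOU1}. Kobayashi, Otsuka and Uchida~\cite{KOU2} proposed that the blow-up radii can take over the role of the Higgs direction. Their two examples reproduce the rough pattern of the quark sector. In each of them, however, $|V_{cb}|$ is at least five times too large, one mass ratio is off by a factor of seven or more, and the Yukawa matrices are real. It was found later that fluxes localized at the fixed points~\cite{BDT} produce zero modes concentrated on the caps~\cite{Index,Local}, and the massive modes have also been constructed~\cite{Massive}.

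In this paper, we use the localized modes to realize the proposal of Ref.~\cite{KOU2} quantitatively. With one Higgs pair of fixed direction, $\tau$ and the four radii reproduce all eight dimensionless quark observables within $5\%$, including CP violation. We use the same reference masses as Ref.~\cite{KOU2} and updated mixing parameters. All six moduli are varied, whereas the one-Higgs example of Ref.~\cite{KOU2} varies three. To our knowledge, no earlier magnetized orbifold or blow-up model reaches this accuracy with fewer continuous parameters than observables.

Several ingredients are known. The background and its junction conditions are those of Refs.~\cite{KOU1,Index,Local}. The hierarchy has the Froggatt--Nielsen form~\cite{FN}. Our right-handed up-type quarks resemble the three generations on a vortex of Ref.~\cite{Vortex}, and metric-independent couplings given by residues are familiar from F-theory~\cite{CCHV}. What is new is the model, its solution and sum rules, and the control of the overlap integrals to all orders in the radii.

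Section~\ref{sec:2} gives the zero modes and their norms. The model is defined, solved and compared with the data in Section~\ref{sec:3}, and we conclude in Section~\ref{sec:con}. The bounds on the corrections are derived in Appendix~\ref{app}.

\section{Zero-mode wavefunctions on the resolved $T^2/\mathbb{Z}_2$}
\label{sec:2}

We work in the six-dimensional framework of Refs.~\cite{KOU2,Index,Local}. There, fermion and scalar zero modes have the same functional form, and Yukawa couplings are triple overlaps.

\subsection{Wavefunctions on $T^2/\mathbb{Z}_2$ with localized fluxes}

Let $T^2=\mathbb{C}/(\mathbb{Z}+\tau\mathbb{Z})$ with the metric $|dz|^2$. We label the fixed points of $z\to-z$ by
\begin{align}
z_0=0,\qquad z_1=\frac{1+\tau}{2},\qquad z_2=\frac{\tau}{2},\qquad z_3=\frac12 .
\end{align}
The index $A$ runs over $0,\dots,3$, and $I,J,K$ run over $1,2,3$. In terms of the Weierstrass function, we define
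\begin{align}
e_I=\wp(z_I),\qquad e_{IJ}=e_I-e_J,\qquad P(x)=\prod_I(x-e_I),\qquad P_I=P'(e_I).
\end{align}
We have $\sum_Ie_I=0$ and $e_{32}=\pi^2\vartheta_3(\tau)^4$, and $e_{12}/e_{32}=\lambda(\tau)$ is the modular lambda function. The functions
\begin{align}
\varphi_I(z)=\sqrt{\wp(z)-e_I}=\frac1z-\frac{e_I}{2}z+\cdots
\end{align}
are odd, meromorphic and periodic up to signs. For distinct $I,J,K$ they obey $\varphi_I'=-\varphi_J\varphi_K$, and
\begin{align}
\wp(z_I+Z)-e_I=\frac{P_I}{\wp(Z)-e_I},\qquad
\wp(z_I+Z)-e_J=e_{IJ}\,\frac{\wp(Z)-e_K}{\wp(Z)-e_I}.
\label{eq:shift}
\end{align}

At each fixed point, a charged field has a parity $m_A\in\{0,1\}$ and an integer $\ell_A$. The localized flux is $1/4-n_A/2$ in units of $2\pi$, where $n_A=m_A-2\ell_A$~\cite{Index}. We place all of the flux at the fixed points. A zero mode is then holomorphic away from them, and near $z_A$ it behaves as
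\begin{align}
\psi=\sum_{a\ge0}c_{A,a}\,Z^{\,n_A+2a},\qquad Z=z-z_A .
\label{eq:Laurent}
\end{align}
The restriction $a\geq0$ comes from regularity on the cap, as shown below. The parity and the Scherk--Schwarz phases are those of $\prod_I\varphi_I^{n_I}$. Dividing $\psi$ by this product leaves an even elliptic function with a pole only at the origin. Hence the zero modes are
\begin{align}
\psi_f=\varphi_1^{n_1}\varphi_2^{n_2}\varphi_3^{n_3}\,f(\wp),\qquad
f\ \text{a polynomial},\qquad \deg f\le-\frac12\sum_An_A .
\label{eq:modes}
\end{align}
Their number equals the total flux, as the index theorem requires.

\subsection{Blow-up of the fixed points}

The cone $|Z|\le r$, with $r=r_A$, is replaced by a quarter of a sphere of radius $r/\sqrt3$~\cite{KOU1}. Its stereographic coordinate and metric are
\begin{align}
\zeta=\frac{Z^2}{\sqrt3\,r^2},\qquad
ds^2=\frac{4r^2}{3}\frac{|d\zeta|^2}{(1+|\zeta|^2)^2},\qquad |\zeta|^2\le\frac13 .
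\end{align}
The localized flux is spread uniformly over the cap. A zero mode there is $(1+|\zeta|^2)^{n}$ times a holomorphic function of $\zeta$, where $n=n_A$~\cite{CMQ,Local}. Outside the cap, the singular gauge transformation of Ref.~\cite{Local} removes the phase $(Z/|Z|)^n$ and turns Eq.~(\ref{eq:Laurent}) into $|Z|^n\sum_ac_{A,a}Z^{2a}$. The continuation to the cap is
\begin{align}
\psi_{\rm cap}=r^n\left[\frac34\left(1+|\zeta|^2\right)\right]^{n}\sum_ac_{A,a}\left(\sqrt3\,r^2\zeta\right)^a .
\label{eq:cap}
\end{align}
Indeed, the two series are identical. At $|Z|=r$, both prefactors equal $r^n$ and have logarithmic derivative $n$ with respect to $\ln|Z|$. Regularity at $\zeta=0$ is the condition $a\ge0$, for either sign of $\ell_A$. Ref.~\cite{Local} keeps the lowest term of the series for each mode. With all terms kept, Eq.~(\ref{eq:cap}) is exact.

In the variable $y=4/[3(1+|\zeta|^2)]$, the area element of the cap is $\pi r^2dy$ after the angular integration. Different values of $a$ are orthogonal, so the exact norm is
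\begin{align}
G(f)&=\int_{\rm bulk}d^2z\,|\psi_f|^2+\pi\sum_{A}\sum_{a\geq0}K_{n_A,a}\,r_A^{2(n_A+2a)+2}\,|c_{A,a}|^2,
\label{eq:norm}\\
K_{n,a}&=\int_1^{4/3}dy\,(4-3y)^a\,y^{-2n-a}.
\end{align}
Here the bulk is $T^2/\mathbb{Z}_2$ without the four cones. Note that $K_{n,a}$ decreases with $a$.

A term $Z^k$ with $k=n+2a\le-2$ is concentrated near the cap. The cap and the surrounding cone together contribute $\pi\kappa_{n,a}r^{2k+2}|c_{A,a}|^2$, where
\begin{align}
\kappa_{n,a}=K_{n,a}-\frac{1}{2k+2}.
\end{align}
The integrals we need are polynomial, and give
\begin{gather}
\kappa_{-3,0}=1.1774,\quad \kappa_{-4,0}=1.5354,\quad \kappa_{-5,0}=2.1865,\quad \kappa_{-5,1}=0.7685,\notag\\
K_{-5,2}=0.2345,\quad K_{-3,1}=0.2970,\quad \kappa_{-4,1}=0.8883 .
\end{gather}

The integers $n_A$ of a Higgs field are the sums of those of the two quarks to which it couples~\cite{Local}. By Eqs.~(\ref{eq:modes}) and (\ref{eq:cap}), the product of the quark modes $f$ and $g$ is the Higgs mode $fg$, both in the bulk and on the caps. Their Yukawa coupling to a Higgs mode $H$ is therefore proportional to the inner product
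\begin{align}
\int d({\rm vol})\,\psi_H^*\,\psi_f\,\psi_g=\langle H,fg\rangle .
\label{eq:overlap}
\end{align}

\section{The model}
\label{sec:3}

We choose the fluxes in Table~\ref{tb:flux}. Each quark field has three zero modes, given by polynomials of degree at most two. Each Higgs field has five, as in Ref.~\cite{KOU2}.

\begin{table}[h]
\centering
\begin{tabular}{|c|rrr|rr|}\hline
 & $Q$ & $u_R$ & $d_R$ & $H_u$ & $H_d$\\\hline
$n_0$ & $5$ & $-5$ & $6$ & $0$ & $11$\\
$n_1$ & $-3$ & $0$ & $-3$ & $-3$ & $-6$\\
$n_2$ & $-3$ & $0$ & $-3$ & $-3$ & $-6$\\
$n_3$ & $-3$ & $1$ & $-4$ & $-2$ & $-7$\\\hline
\end{tabular}
\caption{The integers $n_A$, which fix the parities and the localized fluxes.}
\label{tb:flux}
\end{table}

As in Ref.~\cite{KOU2}, we assume that only one Higgs pair is light. For both $H_u$ and $H_d$, we take it to be orthogonal to the four modes $1$, $x$, $P$ and $xP$. The first two span the modes with $c_{0,0}=c_{0,1}=c_{0,2}=0$. The last two span those with $c_{1,0}=c_{2,0}=c_{3,0}=0$. This choice contains no continuous parameter.

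A linear function on the five Higgs modes that vanishes on these four is unique up to a factor. Since $\sum_I1/P_I=\sum_Ie_I/P_I=0$, Eq.~(\ref{eq:overlap}) is exactly proportional to
\begin{align}
h(fg)=\sum_{I=1}^3\frac{f(e_I)\,g(e_I)}{P_I}
\label{eq:h}
\end{align}
in both quark sectors. The overall factors cancel in mass ratios and mixing angles. The radii thus enter only through the norms of the quark modes.

For small radii, the norms of $Q$ and $d_R$ are dominated by the highest poles at $z_1,z_2,z_3$. Using $|\varphi_I|^2\simeq|P_I||Z|^2$ near $z_I$, we find
\begin{gather}
G_Q^{0}(f)=\sum_IW_I|f(e_I)|^2,\qquad W_I=\frac{\pi\kappa_{-3,0}}{r_I^4|P_I|^6},
\label{eq:GQ}\\
G_d^{0}(g)=\sum_IW^d_I|g(e_I)|^2,\qquad
\frac{W_I}{W_I^d}=\left(|e_{13}|,\ |e_{23}|,\ \frac{\kappa_{-3,0}}{\kappa_{-4,0}}\,r_3^2|P_3|\right).
\label{eq:Gd}
\end{gather}
For $u_R$ we use the basis $\varphi_3$, $\varphi_3''/2$, $\varphi_3''''/24$, whose principal parts at the origin are $z^{-1}$, $z^{-3}$, $z^{-5}$. The corresponding polynomials are
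\begin{align}
g_0=1,\qquad g_1=x+\frac{e_3}{2},\qquad g_2=x^2+\frac{e_3}{2}x+\frac{e_1e_2}{2}-\frac{e_3^2}{8}.
\end{align}
The leading norm, derived in Appendix~\ref{app:u}, is $G_u^0(\sum_jb_jg_j)=\sum_jU_j|b_j|^2$ with
\begin{align}
U_0=\pi{\cal L},\quad U_1=\frac{\pi\kappa_{-5,1}}{r_0^4},\quad U_2=\frac{\pi\kappa_{-5,0}}{r_0^8},\qquad
{\cal L}=\ln\frac{2}{r_0\sqrt{|e_{12}|}}+K_{-5,2}.
\label{eq:Gu}
\end{align}

\subsection{Masses and mixing angles}
\label{sec:3_1}

For $Q$ and $d_R$ we use the Lagrange polynomials $L_I=P(x)/[(x-e_I)P_I]$, which satisfy $L_I(e_J)=\delta_{IJ}$. With the leading norms, the normalized Yukawa matrices are
\begin{align}
Y^d_{IJ}=\frac{\delta_{IJ}}{P_I\sqrt{W_IW_I^d}},\qquad
Y^u_{Ij}=\frac{g_j(e_I)}{P_I\sqrt{W_IU_j}} .
\label{eq:Y}
\end{align}
Thus $d$, $s$ and $b$ live on the caps at $z_1$, $z_2$ and $z_3$, and the mixing comes from the Vandermonde-type matrix $Y^u$.

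To diagonalize $Y^u$, we introduce the weights $\mu_I=(\sigma^2|P_I|^2W_I)^{-1}$, with $\sigma>0$ fixed by $\sum_I\mu_I=1$. Let $p_0,p_1,p_2$ be the monic polynomials of degrees $0,1,2$ that are orthogonal for $\sum_I\mu_I\,p(e_I)^*q(e_I)$, and let $N_k$ be their norms. We expand $g_j=\sum_{k\le j}p_kt_{kj}$, where $t_{jj}=1$. Then
\begin{align}
Y^u=\sigma\,V^{\sf T}DT,\qquad
V_{kI}=\frac{p_k(e_I)}{\sigma N_kP_I\sqrt{W_I}},\qquad
D={\rm diag}\left(\frac{N_k}{\sqrt{U_k}}\right),\qquad
T_{kj}=t_{kj}\sqrt{\frac{U_k}{U_j}} .
\label{eq:VDT}
\end{align}
The matrix $V$ is unitary. The triangular matrix $T$ tends to the unit matrix as $r_0\to0$. By leading order we mean the use of the norms $G^0$ together with $T=1$. At this order, $D$ contains the up-type masses and $V$ is the Cabibbo--Kobayashi--Maskawa (CKM) matrix, with $k=0,1,2$ standing for $t,c,u$.

Since $\sum_Iq(e_I)/P_I=0$ for $\deg q\le1$, we have $p_2(e_I)\propto P_IW_I$. The up and top rows of $V$ are therefore
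\begin{align}
V_{uI}\propto\sqrt{W_I}\propto\frac{1}{r_I^2|P_I|^3},\qquad
V_{tI}\propto\frac{1}{P_I\sqrt{W_I}} .
\label{eq:rows}
\end{align}
The radii cancel in $V_{uI}^*V_{tI}\propto1/P_I$. Hence, for some complex constant $C$,
\begin{align}
(e_{23},\ e_{31},\ e_{12})=C\,(V_{ud}^*V_{td},\ V_{us}^*V_{ts},\ V_{ub}^*V_{tb}).
\label{eq:triangle}
\end{align}
The unitarity triangle of these two rows is similar to the triangle with vertices $e_1,e_2,e_3$. Equations~(\ref{eq:rows}) and (\ref{eq:triangle}) can be inverted:
\begin{align}
\lambda(\tau)=-\frac{V_{ub}^*V_{tb}}{V_{ud}^*V_{td}},\qquad
\frac{r_I}{r_3}=\left|\frac{V_{ub}}{V_{uI}}\right|^{1/2}\left|\frac{P_3}{P_I}\right|^{3/2}.
\label{eq:invert}
\end{align}
In particular, the CP-violating angle $\alpha$ is $-\arg\lambda(\tau)$. The function $\lambda$ takes every complex value except $0$ and $1$. Every CKM matrix without zeros in these two rows is thus obtained from $\tau$, $r_1/r_3$ and $r_2/r_3$.

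The remaining radii $r_3$ and $r_0$ must account for four mass ratios. For the down sector, Eq.~(\ref{eq:rows}) gives $(|P_I|W_I)^{-1}\propto|V_{tI}/V_{uI}|$. The masses in Eq.~(\ref{eq:Y}) are then proportional to $|V_{tI}/V_{uI}|\,(W_I/W_I^d)^{1/2}$. With Eqs.~(\ref{eq:Gd}) and (\ref{eq:triangle}), we obtain
\begin{align}
\frac{m_s}{m_b}&=\left|\frac{V_{ts}V_{ub}}{V_{us}V_{tb}}\right|\frac{1}{r_3}\sqrt{\frac{\kappa_{-4,0}}{\kappa_{-3,0}\,|e_{13}|}},
\label{eq:ms}\\
\frac{m_d}{m_s}&=\left|\frac{V_{us}}{V_{ud}}\right|^{3/2}\left|\frac{V_{td}}{V_{ts}}\right|^{1/2}.
\label{eq:sum1}
\end{align}
Equation~(\ref{eq:sum1}) is the first sum rule. It is close to the Gatto--Sartori--Tonin relation $m_d/m_s=|V_{us}/V_{ud}|^2$~\cite{GST}, although here it arises from a diagonal down-type matrix.

For the up sector, we put $\Pi_u=|V_{ud}V_{us}V_{ub}|$ and $\Pi_t=|V_{td}V_{ts}V_{tb}|$. We have $\mu_I=|V_{tI}|^2$ and $N_0=1$. The Gram determinants of $\{1,x\}$ and $\{1,x,x^2\}$, combined with Eq.~(\ref{eq:triangle}), give
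\begin{align}
N_1^2=\sum_{I<J}\mu_I\mu_J|e_{IJ}|^2=|C|^2\Pi_t^2,\qquad
N_1N_2=\Pi_t\,|e_{12}e_{23}e_{31}|=|C|^3\Pi_u\Pi_t^2 .
\end{align}
It follows that
\begin{align}
\frac{m_c}{m_t}&=|C|\,\Pi_t\,r_0^2\sqrt{\frac{\cal L}{\kappa_{-5,1}}},
\label{eq:mc}\\
\frac{m_um_t}{m_c^2}&=\frac{\kappa_{-5,1}}{\sqrt{\kappa_{-5,0}{\cal L}}}\frac{\Pi_u}{\Pi_t}
=\frac{0.520}{\sqrt{\cal L}}\left|\frac{V_{ud}V_{us}V_{ub}}{V_{td}V_{ts}V_{tb}}\right| .
\label{eq:sum2}
\end{align}
Equation~(\ref{eq:sum2}) is the second sum rule. It has no free parameter, because Eq.~(\ref{eq:mc}) fixes $r_0$ and hence the logarithm ${\cal L}$.

\subsection{Comparison with the observed values}
\label{sec:3_2}

We follow the convention of Ref.~\cite{KOU2}, which compares with mass ratios at $2\times10^{16}$~GeV~\cite{XZZ} and with the low-energy CKM matrix. For the latter we take the values quoted in Ref.~\cite{AHS},
\begin{align}
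\sin\theta_{12}=0.2251,\quad \sin\theta_{23}=0.04193,\quad \sin\theta_{13}=0.00370,\quad \delta_{\rm CP}=1.139 .
\end{align}
They imply $|V_{ud}|=0.9743$, $|V_{td}|=0.008579$, $|V_{ts}|=0.04121$ and $|V_{tb}|=0.9991$.

Equation~(\ref{eq:invert}) gives $\lambda=-0.01795-0.44188\,i$. We invert this with the standard series $e^{i\pi\tau}=\eta+2\eta^5+\cdots$, where $2\eta=[1-(1-\lambda)^{1/4}]/[1+(1-\lambda)^{1/4}]$, and find $e^{i\pi\tau}=-0.00652-0.02561\,i$. Choosing $r_0$ and $r_3$, we arrive at
\begin{align}
\tau=-0.579+1.156\,i,\qquad
(r_0,\ r_1,\ r_2,\ r_3)=(0.063,\ 0.002284,\ 0.005555,\ 0.0109).
\label{eq:point}
\end{align}
Here $\tau$, $r_1$ and $r_2$ are defined by Eq.~(\ref{eq:invert}) and are displayed after rounding. At this point,
\begin{gather}
(|e_{12}|,|e_{23}|,|e_{13}|)=(4.164,\ 9.415,\ 10.448),\qquad |e_I|=(4.27,\ 3.38,\ 6.48),\notag\\
|P_I|=(43.50,\ 39.20,\ 98.37),\qquad |C|\Pi_t=0.3979,\qquad \Pi_u/\Pi_t=2.297,\label{eq:numbers}\\
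{\cal L}=2.979,\qquad U_j=(9.359,\ 1.533\times10^5,\ 2.768\times10^{10}).\notag
\end{gather}

Inserting these numbers in Eqs.~(\ref{eq:ms}), (\ref{eq:sum1}), (\ref{eq:mc}) and (\ref{eq:sum2}) gives Table~\ref{tb:result}. At leading order, all eight quantities are within $3\%$ of the reference values. The table also lists the bounds of Appendix~\ref{app} on the relative difference between the leading order and the exact overlap integrals. It follows that the exact values are within $5\%$ of the reference values.

\begin{table}[h]
\centering
\small
\begin{tabular}{|c|cc|cc|c|}\hline
 & \multicolumn{2}{c|}{Ref.~\cite{KOU2}} & \multicolumn{2}{c|}{This model} & Reference\\
 & Model 1 & Model 2 & Leading order & Correction & values\\\hline
$m_u/m_t$ & $1.2\times10^{-5}$ & $5.3\times10^{-5}$ & $6.69\times10^{-6}$ & $<1.1\%$ & $6.5\times10^{-6}$\\
$m_c/m_t$ & $2.3\times10^{-2}$ & $5.2\times10^{-3}$ & $3.11\times10^{-3}$ & $<1.3\%$ & $3.2\times10^{-3}$\\
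$m_d/m_b$ & $9.7\times10^{-4}$ & $7.6\times10^{-4}$ & $1.11\times10^{-3}$ & $<0.5\%$ & $1.1\times10^{-3}$\\
$m_s/m_b$ & $6.3\times10^{-3}$ & $3.9\times10^{-3}$ & $2.20\times10^{-2}$ & $<0.5\%$ & $2.2\times10^{-2}$\\
$|V_{us}|$ & $0.17$ & $0.21$ & $0.2251$ & $<0.5\%$ & $0.2251$\\
$|V_{cb}|$ & $0.22$ & $0.27$ & $0.0419$ & $<1.5\%$ & $0.0419$\\
$|V_{ub}|$ & $0.0043$ & $0.0032$ & $0.00370$ & $<1.1\%$ & $0.00370$\\
$J$ & $0$ & $0$ & $3.09\times10^{-5}$ & $<4\%$ & $3.09\times10^{-5}$\\\hline
\end{tabular}
\caption{Mass ratios, CKM elements and the Jarlskog invariant $J$ at the point~(\ref{eq:point}). Four moduli are fixed by the CKM matrix, and the other two account for the four mass ratios.}
\label{tb:result}
\end{table}

The first sum rule can be tested more sharply, since both sides are almost independent of the renormalization scale. Its right-hand side is $0.0507$. The value $\arctan\sqrt{m_d/m_s}=0.2205\pm0.0012$ of Ref.~\cite{AHS} corresponds to $m_d/m_s=0.0502\pm0.0006$. For comparison, the Gatto--Sartori--Tonin relation gives $0.0534$.

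The second sum rule does depend on the scale. Its right-hand side is $0.69$, while $m_um_t/m_c^2$ is $0.63$ for the reference values and $0.54$ at $M_Z$~\cite{AHS}. It should therefore be read as a high-scale relation. A precision test would also need the running of the CKM matrix and the threshold corrections, which depend on the spectrum below the compactification scale.

\section{Conclusions}
\label{sec:con}

We have shown that the six real moduli of a magnetized $T^2/\mathbb{Z}_2$ blow-up can reproduce the eight dimensionless quark observables within $5\%$, with a single Higgs pair of fixed direction. The complex structure determines the shape of a unitarity triangle. Two ratios of radii determine the first row of the CKM matrix, and the other two radii determine $m_s/m_b$ and $m_c/m_t$. The masses of the first generation then follow from the sum rules~(\ref{eq:sum1}) and (\ref{eq:sum2}).

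The integer fluxes were chosen with the data in view, so the sum rules are properties of this model and not of every blow-up. The analysis is at tree level in a six-dimensional effective theory. As in Ref.~\cite{KOU2}, the moduli are treated as parameters, the decoupling of the other Higgs pairs is assumed, and $m_t$ and $m_b$ themselves are not predicted. The right-handed top wavefunction vanishes at $z_3$, so the top mass requires a correspondingly large six-dimensional coupling. It would be interesting to derive the Higgs direction from localized $\mu$-terms, to include the leptons, and to find a string embedding in which the moduli are stabilized.

\appendix

\section{Bounds on the correction terms}
\label{app}

We work at the point~(\ref{eq:point}). We first show that the exact norms satisfy $|G_X-G_X^0|\le\delta_XG_X^0$ on all modes, with
\begin{align}
\delta_Q,\ \delta_d<0.0023,\qquad \delta_u<0.0043 .
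\label{eq:deltas}
\end{align}
We then convert this into bounds on the observables.

\subsection{Norms of $Q$ and $d_R$}

Draw a circle of radius $R=1/5$ around each fixed point. The discs are disjoint, because the fixed points are at least $1/2$ apart. All nonzero lattice vectors satisfy $|\omega|\ge1$. Moreover $\sum'|\omega|^{-4}<6$: the real lattice points contribute $\pi^4/45$, and a row at distance $v$ from the real axis contributes at most $v^{-4}+\pi/(2v^3)$. On $|Z|=R$, the Laurent series of $\wp$ then gives
\begin{align}
|\wp(Z)-Z^{-2}|\le6\sum_{k\ge1}(2k+1)R^{2k}<0.78,\qquad 17.7<|\wp(Z)-e_I|<32.3 .
\end{align}
By Eq.~(\ref{eq:shift}), the triple $(|\wp-e_1|,|\wp-e_2|,|\wp-e_3|)$ is bounded below by
\begin{align}
(1.34,\ 2.28,\ 5.72),\qquad(2.28,\ 1.21,\ 5.15),\qquad(5.72,\ 5.15,\ 3.04)
\label{eq:lower}
\end{align}
on the circles around $z_1$, $z_2$ and $z_3$, respectively.

For a $G_X^0$-orthonormal basis $\hat\psi_i$, let $S_X$ be the maximum of $\sum_i|\hat\psi_i|^2$ on the four circles. For $Q$ and $d_R$ these sums are
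\begin{align}
\frac{1}{|P(\wp)|}\sum_I\frac{w_I}{|\wp-e_I|^2},\qquad
\frac{1}{|P(\wp)|\,|\wp-e_3|}\sum_I\frac{w^d_I}{|\wp-e_I|^2},
\end{align}
where
\begin{align}
w_I&=(|P_I|^2W_I)^{-1}<(2.7\times10^{-5},\ 6.1\times10^{-4},\ 0.358),\notag\\
w_I^d&=(|P_I|^2W_I^d)^{-1}<(2.8\times10^{-4},\ 5.8\times10^{-3},\ 3.3\times10^{-3}).
\end{align}
With Eq.~(\ref{eq:lower}), we find $S_Q<1.0\times10^{-3}$ and $S_d<5.7\times10^{-5}$. In both cases the largest bound comes from the circle around $z_2$.

Let $\psi$ be a mode with $G_X^0=1$. Then $|\psi|^2\le S_X$ on the circles by the Cauchy--Schwarz inequality, and outside the discs by the maximum principle. The outside region contributes at most $S_X\,{\rm Im}\tau/2$ to the norm. On each circle, Parseval's identity gives
\begin{align}
\sum_a|c_{A,a}|^2R^{2k}\le S_X,\qquad k=n_A+2a .
\label{eq:Parseval}
\end{align}
The disc around $z_A$, including its cap, contributes exactly
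\begin{align}
\pi\sum_a|c_{A,a}|^2\left[K_{n_A,a}\,r_A^{2k+2}+\int_{r_A}^R\rho^{2k+1}d\rho\right].
\end{align}
For $A\neq0$, we subtract the term $\pi\kappa_{n_A,0}r_A^{2n_A+2}|c_{A,0}|^2$, which belongs to $G^0_X$. In the remainder, the modulus of the coefficient of $|c_{A,a}|^2R^{2k}$ is at most
\begin{align}
\begin{cases}
\pi R^2/4 & (k=n_A\le-3),\\
\pi\kappa_{-4,1}R^4/r_A^2 & (k=-2),\\
\pi R^2\,[K_{-3,1}+\ln(R/r_A)] & (k=-1),\\
\pi\,(K_{n_A,0}\,r_A^2+R^2/2) & (k\ge0).
\end{cases}
\end{align}
For $Q$, these coefficients are below $0.07$, $0.60$, $0.49$ and $0.41$ at $z_0,\dots,z_3$. For $d_R$, the last number is replaced by $37.7$. Using Eq.~(\ref{eq:Parseval}) and ${\rm Im}\tau/2<0.58$, we obtain $\delta_Q\le2.15\,S_Q$ and $\delta_d\le39.5\,S_d$. Both are below $0.0023$.

\subsection{Norm of $u_R$}
\label{app:u}

Consider the function $\chi=-\ln\left(|\varphi_1+\varphi_2|^2/|e_{12}|\right)$. It satisfies $\partial_z\chi=\varphi_3$. Since $(\varphi_1+\varphi_2)(\varphi_1-\varphi_2)=e_{21}$, it is regular away from the lattice. Lattice shifts flip the signs of the $\varphi_I$ in pairs, so the same identity shows that $\chi$ has the same sign periodicity as $\varphi_3$. Every mode is therefore a total derivative,
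\begin{align}
\psi=\sum_jb_j\psi_{g_j}=\partial_z\Phi,\qquad
\Phi=b_0\chi+\frac{b_1}{2}\varphi_3'+\frac{b_2}{24}\varphi_3''' ,
\end{align}
and $\psi^*\Phi$ is periodic.

Write $\psi=\sum_k\tilde c_kz^k$ and $\varphi_3=z^{-1}+\alpha_1z+\alpha_3z^3+\cdots$. Near the origin,
\begin{align}
\chi=\ln\frac{|e_{12}||z|^2}{4}+2\,{\rm Re}\left(\frac{\alpha_1}{2}z^2+\frac{\alpha_3}{4}z^4+\cdots\right).
\end{align}
By Stokes' theorem, the integral of $|\psi|^2$ over $T^2/\mathbb{Z}_2$ without the cone at $z_0$ is an integral over $z=r_0e^{i\theta}$,
\begin{align}
-\frac14\int_0^{2\pi}d\theta\,(z\psi)^*\Phi
=\pi|b_0|^2\ln\frac{2}{r_0\sqrt{|e_{12}|}}
-\pi\sum_{k\ne-1}\frac{r_0^{2k+2}}{2k+2}|\tilde c_k|^2-\pi\,{\rm Re}(b_0^*\gamma),
\end{align}
where $\gamma=\alpha_1b_1/2+\alpha_3b_2/4$. We now add the caps as in Eq.~(\ref{eq:norm}). The terms $k=-1,-3,-5$ at $z_0$ give Eq.~(\ref{eq:Gu}).

Three contributions remain, which we bound for $G_u^0=1$. On all four circles $|\wp|<25.8$, so $S_u<3.7$.
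\begin{itemize}
\item We have $|\alpha_1|<3.25$. We also have $|\alpha_3|<15$, because $\alpha_1^2+2\alpha_3=3\sum'\omega^{-4}$. Together with $|b_0b_j|\le1/(2\sqrt{U_0U_j})$, this gives $\pi|b_0\gamma|<2.2\times10^{-3}$.
\item For the terms $k\ge1$ at $z_0$, both $K_{-5,a}$ and $1/(2k+2)$ lie in $[0,1/4]$. By Eq.~(\ref{eq:Parseval}), these terms contribute at most $\pi r_0^4S_u/(4R^2)<1.15\times10^{-3}$ in modulus.
\item At the other fixed points $k\geq0$, and both $K_{n_I,a}$ and $1/(2k+2)$ lie in $[0,1/2]$. Replacing the cones by caps changes the norm by at most $\frac{\pi}{2}S_u\sum_Ir_I^2<0.91\times10^{-3}$.
\end{itemize}
Their sum is below $0.0043$, which completes the proof of Eq.~(\ref{eq:deltas}).

\subsection{Effect on the observables}

On the $Q$ modes, define the Hermitian forms $B_X(f)=\max_g|h(fg)|^2/G_X(g)$ for $X=u,d$. The squared masses are the eigenvalues of $B_X$ relative to $G_Q$. The CKM matrix is $V_{ij}=G_Q(u_i,d_j)$, where $u_i$ and $d_j$ are the normalized eigenvectors.

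Suppose that the forms vary along a path $s\in[0,1]$, with $|\dot G_Q|\le\epsilon_QG_Q$ and $|\dot B_X|\le\epsilon_XB_X$. In the eigenbasis this implies $|\dot G_{kj}|\le\epsilon_Q$ and $|\dot B_{kj}|\le\epsilon_Xm_km_j$. Differentiating the eigenvalue equation gives
\begin{align}
\left|\frac{d}{ds}\ln\frac{m_i}{m_j}\right|\le\epsilon_Q+\epsilon_X .
\label{eq:dm}
\end{align}
With a suitable choice of phases, the eigenvectors obey $\dot v_j=\sum_kv_kx_{kj}$, where
\begin{align}
x_{jj}=-\frac12\dot G_{jj},\qquad x_{kj}=\frac{\dot B_{kj}-m_j^2\dot G_{kj}}{m_j^2-m_k^2}\quad(k\ne j).
\end{align}
Then $\dot V_{ij}=\sum_kV_{ik}(\dot G^d_{kj}+x^d_{kj})+\sum_k(x^u_{ki})^*V_{kj}$, where the superscript indicates the basis. Hence
\begin{align}
|\dot V_{ij}|\le\epsilon_Q|V_{ij}|
+\sum_{k\ne j}|V_{ik}|\frac{\epsilon_dm_{d_j}m_{d_k}+\epsilon_Qm_{d_k}^2}{|m_{d_j}^2-m_{d_k}^2|}
+\sum_{k\ne i}|V_{kj}|\frac{\epsilon_um_{u_i}m_{u_k}+\epsilon_Qm_{u_i}^2}{|m_{u_i}^2-m_{u_k}^2|}.
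\label{eq:dV}
\end{align}
We connect the leading order to the exact model in two steps.

In the first step, we restore $T$ in Eq.~(\ref{eq:VDT}) along $T(s)=1+s(T-1)$. The coefficients $t_{01}$ and $t_{02}$ are weighted means of $g_1(e_I)$ and $g_2(e_I)$. The coefficient $t_{12}$ is a mean of $[g_2(e_I)-g_2(e_J)]/e_{IJ}=e_3/2-e_K$, with weights $\mu_I\mu_J|e_{IJ}|^2$. Thus $|t_{01}|<9.73$, $|t_{02}|<76$ and $|t_{12}|<7.6$, and so
\begin{align}
|T_{01}|<0.077,\qquad|T_{02}|<0.0015,\qquad|T_{12}|<0.018 .
\end{align}
The Frobenius norm of $T-1$ is below $0.08$. In this step $\epsilon_Q=\epsilon_d=0$, and
\begin{align}
\epsilon_u=\max_s\|T^{-1}\dot T+{\rm h.c.}\|<\frac{0.08\sqrt2}{0.92}<0.124 .
\end{align}
For the masses there is a sharper bound than Eq.~(\ref{eq:dm}). The largest singular value of a matrix lies between the modulus of any entry and the Frobenius norm. Applied to $DT$ and $T^{-1}D^{-1}$, this shows that $m_t$ changes by a factor in $[1,1.003]$ and $m_u$ by a factor in $[0.9998,1]$. Since $\det T=1$, the factor for $m_c$ lies in $[0.997,1.0003]$.

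In the second step, we interpolate linearly from $G_X^0$ to $G_X$. Here we may take $\epsilon_X=\delta_X/(1-\delta_X)$, so that $\epsilon_Q,\epsilon_d<0.0024$ and $\epsilon_u<0.0044$. Equation~(\ref{eq:dm}), combined with the first step, gives the bounds on the mass ratios in Table~\ref{tb:result}.

For the mixing, Eq.~(\ref{eq:dV}) evaluated at the leading-order values reads
\begin{align}
|\dot V_{us}|&\le0.232\,\epsilon_Q+0.050\,\epsilon_d+0.0021\,\epsilon_u,\notag\\
|\dot V_{cb}|&\le0.047\,\epsilon_Q+0.022\,\epsilon_d+0.0032\,\epsilon_u,\notag\\
|\dot V_{ub}|&\le0.0039\,\epsilon_Q+0.0061\,\epsilon_d+0.0001\,\epsilon_u,\\
|\dot V_{cs}|&\le1.25\,\epsilon_Q+0.013\,\epsilon_d+0.0007\,\epsilon_u .\notag
\end{align}
The mass ratios stay within $2\%$ of their initial values. As long as these four elements do so as well, the right-hand sides grow by less than $5\%$, since unitarity controls the other elements. Summed over both steps, we have $\epsilon_Q,\epsilon_d<0.0024$ and $\epsilon_u<0.13$. The complex numbers $V_{us}$, $V_{cb}$, $V_{ub}$ and $V_{cs}$ therefore change by less than $0.5\%$, $1.5\%$, $1.1\%$ and $0.4\%$ of their moduli. By continuity, they never leave the $2\%$ range.

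Finally, $J={\rm Im}(V_{us}V_{cb}V_{ub}^*V_{cs}^*)$. This product has modulus $3.40\times10^{-5}$ and changes by less than $3.6\%$ of that value. Hence $J$ changes by less than $4\%$.

\end{document}
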